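# A sum-of-squares proof of the two-weight theorem over Frobenius rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrne, Kiermaier and Sneyd proved that the nonzero homogeneous weights of a proper, regular, projective two-weight code $C$ over a finite Frobenius ring have the form $dt$ and $d(t+1)$, where $d$ divides $|C|$. Their argument also shows that the Cayley graph of $C$ is strongly regular. We obtain both statements by evaluating one sum of squares in two ways. The proof uses no matrices, no eigenvalues and no theory of strongly regular graphs. It extends to codes that are not proper and to codes with more than two weights.

## 1. The theorem

Let $R$ be a finite Frobenius ring with unit group $R^\times$. Thus $R$ has an additive character $\chi$ whose kernel contains no nonzero left ideal [6, 10].

The *homogeneous weight* of average $\gamma$ is the unique function $w$ on $R$ such that $w(0)=0$, the value $w(r)$ depends only on $Rr$, and $w$ has average $\gamma$ on every nonzero principal left ideal [5]. Changing $\gamma$ only rescales $w$. As in [3, Corollary 16], we take $\gamma=|R^\times|$. It is standard [5, 6] that then

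$$
w(r)=\sum_{u\in R^\times}\bigl(1-\chi(ru)\bigr)\in\mathbb Z. \tag{1}
$$

This is also the starting point of [3]. A proof is included in the appendix.

Let $C\le {}_RR^n$ be a left linear code, and let $y_1,\dots,y_n$ be the columns of a generator matrix. Put $N=|C|$ and $w(c)=\sum_i w(c_i)$. The code is

- *regular* if every coordinate projection $C\to R$ is onto;
- *projective* if $y_iR\ne y_jR$ for $i\ne j$;
- *proper* if $0$ is the only codeword of weight zero.

**Theorem 1** ([3]; part (b) first in [2]). *Let $C$ be proper, regular and projective, with exactly two nonzero weights $w_1<w_2$. Put $d=w_2-w_1$.*

*(a) The integer $d$ divides $N$, and $w_1=dt$, $w_2=d(t+1)$ for a positive integer $t$.*

*(b) Let $\Gamma$ be the graph on $C$ that joins two words when their difference has weight $w_1$. Then $\Gamma$ is strongly regular. Its degree $k$ is the number of words of weight $w_1$. Two distinct vertices have $\lambda$ common neighbours if they are adjacent and $\mu$ otherwise, where*

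$$
\lambda=k-1-\frac{w_1(N-w_1)}{d^2},\qquad \mu=k-\frac{w_2(N-w_2)}{d^2}.
$$

### Previous proofs

Over finite fields the theorem is due to Delsarte [4]. I know of three treatments over Frobenius rings.

- Byrne, Greferath and Honold [2, Theorem 5.5] prove (b). They count words in a family of subcodes, apply Möbius inversion and the character formula, and solve several linear systems.
- Honold [7, Theorem 12] proves (b) for the larger class of modular codes, proper or not. He derives a correlation identity for $w$ from two preliminary propositions with case distinctions, and then solves linear systems.
- Byrne, Kiermaier and Sneyd [3] prove (a) and (b). From three identities for a matrix of character values they derive two identities for the distance matrix of $C$. They diagonalize this matrix simultaneously with the adjacency matrix of $\Gamma$, and deduce (a) from the integrality and signs of the eigenvalues of a strongly regular graph.

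The last is the only proof of (a) in this generality that I know. Later work such as [9] quotes it. Its diagonalization can be shortened by the usual character method for partial difference sets [8]. That route still needs the spectral characterization of strongly regular graphs, the integrality of the eigenvalues, and a check that both eigenvalues occur.

### What is new

The contribution is the proof in Section 2. We sum the squared *differences* $(w(c)-w(x-c))^2$. In a two-weight code, all but two of these equal $0$ or $d^2$. The sum therefore shows that $w(x)(N-w(x))/d^2$ counts something, and this one fact gives both parts of the theorem. The tools are orthogonality of characters, used once, and the rational root theorem for one quadratic.

The characters we use are those of [3]. After expanding the square and inserting the second moment of $w$, Lemma 2 becomes the known correlation identity ([7, Lemma 8], [3, Theorem 13]). We do not use those results, and prove the lemma directly. A related count, with products in place of squared differences, gives strong regularity for two-distance tight frames [1, Proposition 3.2].

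Section 2 is the whole proof of Theorem 1. Section 3 recovers the accompanying matrix and spectral statements of [3]. Section 4 removes two of the hypotheses.

## 2. The proof

**Lemma 2.** *If $C$ is regular and projective, then for every $x\in C$,*

$$
\sum_{c\in C}\bigl(w(c)-w(x-c)\bigr)^2=2N\,w(x). \tag{2}
$$

*Proof.* The characters $c\mapsto\chi(c_iu)$ of $C$, for $1\le i\le n$ and $u\in R^\times$, are distinct. Indeed, suppose that $(i,u)$ and $(j,v)$ give the same character. The left ideal $\{c_iu-c_jv:c\in C\}$ then lies in $\ker\chi$, so it is zero. Hence $y_iu=y_jv$, and $i=j$ by projectivity. By regularity some word has $c_i=1$, so $u=v$.

Let $\Omega$ be the set of these characters. By (1), and then by taking real parts,

$$
w(c)=\sum_{\psi\in\Omega}\bigl(1-\psi(c)\bigr)=\frac12\sum_{\psi\in\Omega}|1-\psi(c)|^2. \tag{3}
$$

In particular $w(-c)=w(c)\ge0$, and

$$
w(c)-w(x-c)=w(c)-w(c-x)=\sum_{\psi\in\Omega}\bigl(\psi(-x)-1\bigr)\psi(c).
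$$

Distinct characters are orthogonal, so the left side of (2) equals $N\sum_{\psi\in\Omega}|\psi(-x)-1|^2$. By (3), this is $2Nw(x)$. ∎

*Proof of Theorem 1.* Let $x$ have weight $w_j$, where $j\in\{1,2\}$. Let $b$ be the number of $c\in C$ with $w(c)=w_1$ and $w(x-c)=w_2$.

In (2), the terms $c=0$ and $c=x$ each equal $w_j^2$. Every other term is $0$ or $d^2$, and by the symmetry $c\leftrightarrow x-c$ exactly $2b$ of them equal $d^2$. Thus $2w_j^2+2bd^2=2Nw_j$. So $b$ depends only on $j$, and equals

$$
b_j=\frac{w_j(N-w_j)}{d^2}. \tag{4}
$$

(a) Put $t=w_1/d>0$ and $s=(N-w_1)/d$. By (4),

$$
ts=b_1,\qquad (t+1)(s-1)=b_2.
$$

Hence $s-t=b_2-b_1+1$. The rational numbers $s$ and $-t$ are therefore the roots of the monic integer polynomial

$$
X^2-(b_2-b_1+1)X-b_1,
$$

so they are integers. Now $w_1=dt$, $w_2=d(t+1)$ and $N=d(t+s)$.

(b) Among the $k$ neighbours of $0$, those not adjacent to $x$ are the $b_j$ words counted above, together with $x$ itself if $j=1$. So $0$ and $x$ have $k-1-b_1$ common neighbours if they are adjacent, and $k-b_2$ otherwise. Translations are automorphisms of $\Gamma$, so the same holds for every pair of distinct vertices. ∎

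**Example.** The code $\{c\in\mathbb Z_4^3:c_1+c_2+c_3=0\}$ from [2] has $N=16$ and $k=6$. Here $w$ is twice the Lee weight, so $w_1=4$, $w_2=8$ and $d=4$. Equation (4) gives $b_1=3$ and $b_2=4$, and hence the parameters $(16,6,2,2)$.

Over $\mathbb F_q$, the weight $w$ is $q$ times the Hamming weight. Part (a) then shows that the two Hamming weights are consecutive multiples of a power of the characteristic, which is Delsarte's theorem.

## 3. The distance matrix and the spectrum

We now derive the remaining statements in Theorem 13 and Corollaries 14–17 of [3]. None of them was needed above.

Let $C$ be regular and projective, and put $M=|\Omega|=n|R^\times|$. By regularity, every character in $\Omega$ is nontrivial. Since $w=M-\sum_{\psi\in\Omega}\psi$, orthogonality gives

$$
\sum_{c\in C}w(c)=NM,\qquad \sum_{c\in C}w(c)^2=N(M^2+M). \tag{5}
$$

**The distance matrix.** Let $D=(w(x-y))_{x,y\in C}$, and let $J$ be the all-ones matrix. Then $(D^2)_{xy}=\sum_c w(c)\,w(x-y-c)$. Expanding the square in (2) at the word $x-y$, and using (5), we get

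$$
DJ=NMJ,\qquad D^2+ND=N(M^2+M)J.
$$

For the weight of arbitrary average $\gamma$, the distance matrix is $D_\gamma=\gamma D/|R^\times|$. Thus

$$
D_\gamma J=\gamma nNJ,\qquad
D_\gamma^2+\frac{\gamma N}{|R^\times|}D_\gamma=n\gamma^2N\Bigl(n+\frac1{|R^\times|}\Bigr)J.
$$

This is [3, Theorem 13].

**The spectrum.** Assume now the hypotheses of Theorem 1. The first equation in (5) reads $kw_1+(N-1-k)w_2=NM$, so

$$
dk=w_2(N-1)-NM. \tag{6}
$$

By Theorem 1(b), the adjacency matrix $A$ of $\Gamma$ satisfies

$$
A^2-(\lambda-\mu)A-(k-\mu)I=\mu J.
$$

Here $\lambda-\mu=s-t-2$ and $k-\mu=(t+1)(s-1)$. So every eigenvalue of $A$ on the orthogonal complement of the all-ones vector is one of

$$
\rho_1=-(t+1)=-\frac{w_2}{d},\qquad \rho_2=s-1=\frac{N-w_2}{d}.
$$

Both occur. Otherwise $A$ would be a linear combination of $I$ and $J$, and $\Gamma$ would be complete or edgeless.

It follows that $\rho_2-\rho_1=N/d$ is an integer dividing $N$, and that

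$$
w_1=\frac{N(\rho_1+1)}{\rho_1-\rho_2},\qquad w_2=\frac{N\rho_1}{\rho_1-\rho_2}.
$$

Let $m_1,m_2$ be the multiplicities of $\rho_1,\rho_2$ on that complement. Since $A$ has trace zero, $k+(N-1)\rho_1+m_2N/d=0$. By (6),

$$
m_2=n|R^\times|,\qquad m_1=N-1-n|R^\times|.
$$

After rescaling the weights, these are Corollaries 14, 15 and 17 of [3]. Corollary 16 is Theorem 1(a).

## 4. More weights, and codes that are not proper

The same count proves a stronger form of Theorem 1(a).

**Theorem 3.** *Let $C$ be regular and projective, with at least two distinct nonzero weights. Let $d$ be the greatest common divisor of the differences between nonzero weights. Then $C_0=\{c\in C:w(c)=0\}$ is a subgroup of $C$, and $d$ divides $|C/C_0|$ and every weight of $C$.*

*Proof.* By (3), $C_0=\bigcap_{\psi\in\Omega}\ker\psi$, and $w$ is constant on the cosets of $C_0$. Dividing (2) by $|C_0|$ shows that it also holds on the group $G=C/C_0$, with $|G|$ in place of $N$. In $G$, only $0$ has weight zero.

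Let $x\in G$ have weight $v\ne0$. The terms $c=0$ and $c=x$ contribute $2v^2$ to (2). The other nonzero terms are multiples of $d^2$, and they occur in equal pairs $\{c,x-c\}$. Hence $d^2$ divides $v(|G|-v)$ for every nonzero weight $v$.

Fix one such $v$, and put $t=v/d$ and $s=(|G|-v)/d$. Then $ts\in\mathbb Z$. Every other nonzero weight has the form $v+jd$ with $j\in\mathbb Z$. It gives $(t+j)(s-j)\in\mathbb Z$, and hence $j(s-t)\in\mathbb Z$. These integers $j$ have greatest common divisor $1$, so $s-t\in\mathbb Z$.

As before, $s$ and $-t$ are rational roots of a monic integer quadratic, so they are integers. Thus $d$ divides $|G|=d(t+s)$ and every weight. ∎

When there are exactly two nonzero weights, the proof of Theorem 1(b) also applies word for word to $G$. This recovers, for regular projective codes, Honold's result [7] that the graph on $C/C_0$ is strongly regular.

## Appendix: proof of formula (1)

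Put $W(r)=\sum_{u\in R^\times}(1-\chi(ru))$, so that $W(0)=0$. We show that $W$ is integer-valued and equals $w$.

*The average.* If $r\ne0$ and $u$ is a unit, then $Rru$ is a nonzero left ideal, so $\sum_{y\in Rr}\chi(yu)=0$. Hence $W$ has average $|R^\times|$ on $Rr$.

*Integrality and dependence on $Rr$.* The $|R|$ characters $y\mapsto\chi(ya)$, for $a\in R$, are distinct, so they are all the characters of $R$. If $\chi$ is trivial on $yR$, then every character is $1$ at $y$, so $y=0$. Thus $\ker\chi$ contains no nonzero right ideal either. For each right ideal $K$ it follows that

$$
\sum_{a\in K}\chi(ra)=\begin{cases}|K|&\text{if }rK=0,\\ 0&\text{otherwise.}\end{cases}
$$

This is an integer depending only on $Rr$. The nonunits of a finite ring are the union of its proper right ideals. By inclusion–exclusion, $\sum_{u\in R^\times}\chi(ru)$ is a fixed integer combination of the sums just displayed. So $W(r)$ is an integer depending only on $Rr$.

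*Uniqueness.* For $r\neq 0$, the average on $Rr$ determines the common weight of the generators of $Rr$ from the weights of its other elements. Induction on $|Rr|$ gives $W=w$. ∎

## References

Numbered statements are cited as in the arXiv versions.

1. A. Barg, A. Glazyrin, K. A. Okoudjou and W.-H. Yu, *Finite two-distance tight frames*, Linear Algebra Appl. 475 (2015), 163–175. arXiv:1402.3521.
2. E. Byrne, M. Greferath and T. Honold, *Ring geometries, two-weight codes, and strongly regular graphs*, Des. Codes Cryptogr. 48 (2008), 1–16. arXiv:0709.0862.
3. E. Byrne, M. Kiermaier and A. Sneyd, *Properties of codes with two homogeneous weights*, Finite Fields Appl. 18 (2012), 711–727. arXiv:1101.4844.
4. P. Delsarte, *Weights of linear codes and strongly regular normed spaces*, Discrete Math. 3 (1972), 47–64.
5. M. Greferath and S. E. Schmidt, *Finite-ring combinatorics and MacWilliams' equivalence theorem*, J. Combin. Theory Ser. A 92 (2000), 17–28.
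6. T. Honold, *Characterization of finite Frobenius rings*, Arch. Math. 76 (2001), 406–415.
7. T. Honold, *The geometry of homogeneous two-weight codes*, arXiv:1401.7414.
8. S. L. Ma, *A survey of partial difference sets*, Des. Codes Cryptogr. 4 (1994), 221–261.
9. M. Shi, Z. Sepasdar, R. Wu and P. Solé, *Two weight $\mathbb Z_{p^k}$-codes, $p$ odd prime*, arXiv:1708.05347.
10. J. A. Wood, *Duality for modules over finite rings and applications to coding theory*, Amer. J. Math. 121 (1999), 555–575.
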